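\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{propo}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{defe}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\fb}{{\mathfrak B}}
\newcommand{\fh}{{\mathfrak H}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fz}{{\mathfrak Z}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
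\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}

\title[Destabilizing centres]{Destabilizing centres on moduli spaces of principal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g$. Let $M$ be the moduli space of semistable $G$--bundles on $X$, with $G$ simple and simply connected, or of semistable vector bundles of any rank with fixed determinant. We prove that the valuative inequality of K--stability holds for every divisor over $M$ whose centre has codimension at most $cg$, where $c>0$ is explicit and depends only on the group. No generality is required of $X$. It follows that, in every rank, the smooth moduli spaces of vector bundles on any curve of large genus are slope stable along all smooth subvarieties. K--stability itself, known in rank two and odd degree by work of Cheltsov and Ross, is not obtained.
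\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve over $\bc$ of genus $g\geq 3$. Let $G$ be a simple, simply connected algebraic group with Lie algebra $\fg$ and \emph{dual} Coxeter number $h$. We write $M$ either for the moduli space of semistable $G$--bundles on $X$ or, when $G=SL(r)$ (so that $h=r$), for the moduli space $SU_X(r,\xi)$ of semistable vector bundles of rank $r$ with an arbitrary fixed determinant $\xi$. It is a Fano variety of Picard number one, with rational Gorenstein singularities (\cite{dn}, \cite{kn}). If $L$ is the rational divisor class of level one, then
\begin{equation}\label{basic}
n:=\dim M=(g-1)\dim G,\qquad -K_M=2h\,L .
\end{equation}

Let $F$ be a prime divisor over $M$, that is, on a normal projective birational model $\sigma:\widetilde M\to M$. Its \emph{centre} is the subvariety $\sigma(F)$. Put
\[
A(F)=1+\operatorname{ord}_F(K_{\widetilde M}-\sigma^*K_M),\qquad
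S(F)=\frac{1}{(-K_M)^n}\int_0^\infty \vol(-\sigma^*K_M-tF)\,dt .
\]

\begin{defe}
The divisor $F$ is \emph{destabilizing} if $A(F)\leq S(F)$. Its centre is then a \emph{destabilizing centre}.
\end{defe}

By the valuative criterion (\cite{fu}, \cite{li}, \cite{bx}), $M$ is K--stable exactly when it has no destabilizing centre. Whether $SU_X(r,\xi)$ is K--stable is a question of Keller, and is Problem 9(1) in the list of Xu and Zhuang \cite{xz}. In rank two and odd degree, Keller treated the general curve by degeneration (see \cite[\S1]{cr}). Cheltsov and Ross \cite{cr} have recently treated every curve. They show that the centres which have to be tested contain a Prym variety, and then use conics which meet the Prym twice. Both steps are particular to rank two. For higher rank and for other groups, Wang and Wen \cite{ww} have established one necessary condition, the stability of the tangent sheaf.

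The aim of this paper is to exclude destabilizing centres in a range of codimensions which grows linearly with the genus, for all groups and all curves.

\begin{theorem}\label{main}
Let $F$ be a prime divisor over $M$ whose centre has codimension $d$.
\begin{enumerate}
\item If $0<x\leq 1/h$ and
\begin{equation}\label{hyp}
24\,d\,\log(8/x)\leq x^2(g-1),
\end{equation}
then $S(F)\leq 4hx\,A(F)$.
\item In particular, if $F$ is destabilizing, then
\[
d>\frac{g-1}{600\,h^2\log(40h)} .
\]
\end{enumerate}
\end{theorem}

Thus, for fixed $G$, the ratio $A(F)/S(F)$ tends to infinity with $g/d$, uniformly in $X$ and $F$. This is enough to decide the slope test of Ross and Thomas \cite{rt} for smooth subvarieties of every codimension.

\begin{theorem}\label{slope}
Suppose that $r\geq 2$, that $\deg\xi$ is prime to $r$ and that $g-1\geq 1200\,r^3\log(40r)$. Then $(SU_X(r,\xi),-K)$ is slope stable along every smooth irreducible proper subvariety.
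\end{theorem}

Some comments on the scope of these results and on the proof are in order.

\begin{rema}
\noindent
\begin{enumerate}
\item (\emph{What is not proved}) We fall short of K--stability. Theorem \ref{main} says nothing about centres of large codimension, such as points, and it is empty when $g$ is small compared with $h$. We have not tried to optimize the constants.

\item (\emph{Picard number one is not enough}) When the centre is a divisor, the inequality $A>S$ follows at once from the Picard number. In higher codimension there is no such formal reason. On a Grassmannian $A=S$ along the locus of subspaces containing a given vector, and this locus has small codimension compared with the dimension. The $\alpha$--invariant does not help either: theta divisors show that it is at most $1/(2r)$ for $SU_X(r,\co)$.

\item (\emph{Method}) We perform Hecke modifications, in the tradition of Narasimhan and Ramanan \cite{nr}, at many points of $X$ at once. They lead from $M$ to a second variety $M'$ of Picard number one. Outside type $A$, the points of $M'$ are torsors under a non-hyperspecial maximal parahoric group scheme, and we need the projective moduli spaces of Balaji and Seshadri \cite{bs}. A linear system on $M$ generates a sheaf on $M'$. If the system is very singular along a subvariety of small codimension, a Wronskian shows that every subsheaf of this sheaf has small slope. Langer's form of the Le Potier--Simpson estimate \cite{la} then shows that the system is exponentially small.

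\item (\emph{Precedents}) Hecke curves are a standard way of bounding slopes on $M$; see \cite{hw} and \cite{ww}. The degeneration of log canonical thresholds to monomials is used in \cite{dem}, and generic initial terms of linear series are used in \cite{fl}. The comparison of Seshadri constant and codimension in the proof of Theorem \ref{slope} follows \cite{hklp}.
\end{enumerate}
\end{rema}

\section{Parahoric torsors and Hecke lines}

\subsection{The correspondence}
Let $\fb$ be the stack of all $G$--bundles on $X$, or of all vector bundles with determinant $\xi$, according to the choice of $M$. Number the vertices of the fundamental alcove by the nodes of the extended Dynkin diagram, the node $0$ corresponding to $G(\bc[[z]])$. Fix a node $a$ which is joined to $0$.

Let $x_1,\ldots,x_j$ be distinct points of $X$, with $j\geq1$. Replace the structure group at each $x_s$ by the parahoric subgroup attached to the vertex $a$, to the edge joining $0$ and $a$, or to the whole alcove. We get smooth irreducible stacks of parahoric torsors, denoted by $\fb'$, $\fh$ and $\fI$ respectively. There are smooth projective morphisms with connected fibres
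\[
\fI\longrightarrow \fh,\qquad \fb\xleftarrow{\ q\ }\fh\xrightarrow{\ p\ }\fb' .
\]
The fibres of $q$ are isomorphic to $(G/P_a)^j$, where $P_a$ is the maximal parabolic subgroup of the node $a$. Put $f=\dim G/P_a$. When $a$ is deleted from the extended diagram, the component of $0$ is of type $A_e$ for some $e$, and $0$ is an end node of it. Hence the fibres of $p$ are isomorphic to
\[
Y:=(\bp^e)^j .
\]
For $SL(r)$ we have $e=f=r-1$. In all other types $e=1$ and $f=2h-3$. In every case
\begin{equation}\label{ef}
e\leq f<2h,\qquad e+f\leq\dim G .
\end{equation}

\subsection{Lines and levels}
For each $s$ and each node $i$, enlarging the Iwahori subgroup at $x_s$ to the minimal parahoric subgroup of the root $\alpha_i$ defines a $\bp^1$--fibration of $\fI$. We call its fibres \emph{lines of type $(s,i)$}, and write $\deg_{s,i}$ for the degree on them. We use two standard facts (\cite{ls}, \cite{he}).

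\begin{enumerate}
\item[(F1)] A line bundle on $\fI$ is determined, up to torsion, by the numbers $\deg_{s,i}$. If $a_i^\vee$ are the dual Kac labels, with $a_0^\vee=1$, then its \emph{level}
\[
\lev=\sum_i a_i^\vee\deg_{s,i}
\]
does not depend on $s$. The line bundle attached to a root at one of the points $x_s$ has level zero.
\item[(F2)] For each $s$, the uniformization map from the affine flag variety at $x_s$ to $\fI$ is surjective. Hence any two $\bc$--points of $\fI$ are joined by a chain of lines of types $(s,i)$, with $s$ fixed.
\end{enumerate}

The level of a line bundle on $\fb$, $\fb'$ or $\fh$ is the level of its pull-back to $\fI$. The lines of each type cover $\fI$, so an effective divisor $D$ on $\fI$ has non-negative degree on all of them. Therefore
\begin{equation}\label{eff}
0\leq\deg_{s,0}D\leq\lev D\qquad(1\leq s\leq j).
\end{equation}

\begin{defe}
Let $I\subset\{1,\ldots,j\}$. An \emph{$I$--box} in $Y$ is a product $\prod_sY_s$, where $Y_s\subset\bp^e$ is a line for $s\in I$ and a point for $s\notin I$.
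\end{defe}

\begin{lemma}\label{meets}
Let $\fz\subset\fb$ be a non-empty irreducible closed substack of codimension $d$, and let $|I|=d$. Then $q^{-1}(\fz)$ meets every $I$--box in every fibre of $p$.
\end{lemma}

\begin{proof}
Write $I=\{s_1,\ldots,s_d\}$. Let $\fz_0$ be the inverse image of $\fz$ in $\fI$, and let $\fz_b$ be the union of the lines of type $(s_b,0)$ which meet $\fz_{b-1}$. These substacks are closed and irreducible.

The substack $\fz_0$ is a union of lines of type $(s,i)$ whenever $i\neq0$. Since modifications at distinct points commute, $\fz_{b-1}$ is a union of lines of type $(s_b,i)$ for each $i\neq0$. If $\fz_b=\fz_{b-1}$, the same holds for $i=0$, and then $\fz_{b-1}=\fI$ by (F2). So the codimension drops at each step until it is zero, and $\fz_d=\fI$.

Thus every point of $\fI$ can be moved into $\fz_0$ along lines of the types $(s,0)$, $s\in I$. The points reached in this way from a given point form a copy of $(\bp^1)^d$, whose image in $\fh$ is an $I$--box. Every $I$--box arises in this way.
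\end{proof}

\subsection{The second moduli space}
We recall the results of Balaji and Seshadri \cite{bs} in the form that we need. There is a Galois cover of $X$, with group $\Gamma$, such that $\fb'$ is isomorphic to the stack of $(\Gamma,G)$--bundles on the cover of a fixed local type. (A determinant $\xi$ is accounted for by a hyperspecial parahoric at one more point.) The semistable objects have a moduli space $M'$, which is an irreducible normal projective variety, constructed as a good quotient. In type $A$ it is again a space $SU_X(r,\xi')$. Put
\[
m=jf,\qquad m'=je,\qquad n'=\dim M' .
\]
Comparing the two projections from $\fh$, we find
\begin{equation}\label{dims}
n+m=n'+m',\qquad n'\geq n .
\end{equation}

Let $\fb_\circ\subset\fb$ and $\fb'_\circ\subset\fb'$ be the open substacks of stable objects whose automorphism group is the centre of $G$. They are gerbes under this finite group over smooth open subsets $M_\circ\subset M$ and $M'_\circ\subset M'$.

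\begin{lemma}\label{codim}
The complements of $\fb_\circ$, $\fb'_\circ$, $M_\circ$ and $M'_\circ$ have codimension at least $g-1$.
\end{lemma}

\begin{proof}
This is the usual count, which we carry out on the cover. By Riemann--Roch for the invariant direct image, whose parabolic weights are non-negative, a $\Gamma$--vector bundle $V$ of degree $\leq0$ has invariant Euler characteristic
\[
\chi^\Gamma(V)\leq-(g-1)\rk V .
\]
For $H\subset G$, the stack of $(\Gamma,H)$--bundles is smooth of dimension $-\chi^\Gamma(E_H(\operatorname{Lie}H))$ at $E_H$, and it is representable over the stack of $(\Gamma,G)$--bundles. So the objects with an invariant reduction $E_H$ such that $\deg E_H(\fg/\operatorname{Lie}H)\leq0$ lie in codimension at least $(g-1)\dim G/H$.

An object which is not stable has such a reduction to a proper parabolic subgroup. A stable object with a non-central automorphism has one to the centralizer of a non-central semisimple element. This proves the assertion for the stacks.

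A point of the moduli space outside the open set is represented by a bundle with a stable reduction to a proper reductive subgroup $H$ of maximal rank. The centre of $H$ has dimension at most $\frac12\dim G/H$, and $\dim G/H\geq2$. Such points therefore lie in codimension at least $(g-\frac32)\dim G/H\geq g-1$.
\end{proof}

Since $g\geq3$, line bundles on $M_\circ$ and $M'_\circ$, and their sections, extend uniquely to $\fb$ and $\fb'$. We define the level of a coherent sheaf on $M$ or $M'$ to be the level of its determinant.

A line bundle from $\fb$ has $\deg_{s,i}=0$ for $i\neq0$, and one from $\fb'$ has $\deg_{s,i}=0$ for $i\neq a$. By (F1), the level therefore identifies the rational divisor class group of each of $M$ and $M'$ with $\bq$. Let $L$ and $L'$ be the classes of level one. Both are ample, and $\deg_{s,0}L=1$. Thus $q^*L$ restricts to $\co(1,\ldots,1)$ on the fibres $Y$ of $p$.

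We shall use the following theorem of Wang and Wen \cite[Theorem 1.3]{ww}. Let $V$ be a representation of $G$, trivial on the centre, with $V^G=0$. Then for general $(E,y)\in\fb\times X$,
\begin{equation}\label{ww}
H^0\bigl(X,E(V)((g-1)y)\bigr)=0 .
\end{equation}

\begin{lemma}\label{birational}
Suppose that $2jf<g-1$ and that $x_1,\ldots,x_j$ are general. Then a general fibre of $q$ is mapped by $p$ into $M'_\circ$, birationally onto its image. Likewise, a general fibre of $p$ is mapped by $q$ into $M_\circ$, birationally onto its image.
\end{lemma}

\begin{proof}
The fibres have dimension less than $g-1$. By Lemma \ref{codim}, the general ones miss the inverse images of the complements of $\fb'_\circ$ and $\fb_\circ$.

Write $\operatorname{End}\fg=\bc\oplus V$ and $\Sigma=\sum x_s$. As $\fg$ is simple, $V^G=0$. Since $2j\leq g-1$, semicontinuity and \eqref{ww} give $H^0(X,E(V)(2\Sigma))=0$ for general $E$. Let $\gamma$ be an automorphism of such an $E$ over $X-\Sigma$, and suppose that $\operatorname{Ad}\gamma$ has poles of order at most two. Then $\operatorname{Ad}\gamma$ is a scalar function. It preserves the bracket, so it is the identity and $\gamma$ is central.

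The bundle $E$ determines a vertex $o_s$ of type $0$ in the building at $x_s$, and a point of $q^{-1}(E)$ is a choice of vertices $b_s$ of type $a$ adjacent to the $o_s$. Suppose that two points $(b_s)$ and $(\tilde b_s)$ give isomorphic objects of $\fb'$. An isomorphism restricts to an automorphism $\gamma$ of $E$ over $X-\Sigma$ with $\gamma b_s=\tilde b_s$. So $o_s$ and $\gamma o_s$ are both adjacent to $\tilde b_s$. The Lie algebra lattices $\Lambda,\Lambda'$ of adjacent vertices satisfy $z\Lambda\subset\Lambda'\subset z^{-1}\Lambda$. Hence $\operatorname{Ad}\gamma$ has poles of order at most two. It follows that $\gamma$ is central and $b_s=\tilde b_s$.

Next take a general point of $\fh$, lying over $E$, and another point in the same fibre of $p$ whose image in $\fb$ is isomorphic to $E$. We get an automorphism $\gamma$ such that the second point is given by the vertices $\gamma o_s$. Again $o_s$ and $\gamma o_s$ have a common neighbour, so $\gamma$ is central and the two points coincide. In characteristic zero, generic injectivity implies birationality.
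\end{proof}

\section{Singular linear systems on a product of projective spaces}

\subsection{Generic initial monomials}
Let $z_{s,0},\ldots,z_{s,e}$ be coordinates on the $s$--th factor of $Y$. The space $\mathsf S_k=H^0(Y,\co(k,\ldots,k))$ has a basis of monomials
\[
\mu=\prod_{s,i}z_{s,i}^{\mu_{s,i}},\qquad \sum_i\mu_{s,i}=k .
\]
Order them lexicographically, with $z_{s,0}>\cdots>z_{s,e}$. For a subspace $U\subset\mathsf S_k$, let $\gin U$ be the set of leading monomials of the non-zero elements of a general translate of $U$ under $GL(e+1)^j$. It has $\dim U$ elements, and its span is a limit of translates of $U$.

This span is stable under the Borel subgroup $B$ generated by the torus and the substitutions $z_{s,i}\mapsto z_{s,i}+cz_{s,i'}$ with $i'<i$. This is the theorem of Galligo and Bayer--Stillman; the proof in \cite[\S15.9]{ei} applies unchanged to a product of general linear groups. In particular,
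\begin{equation}\label{borel}
\mu\in\gin U,\quad \mu_{s,1}>0\quad\Longrightarrow\quad \mu\,z_{s,0}/z_{s,1}\in\gin U .
\end{equation}

For $u>0$ put
\[
\Bad_u(U)=\{y\in Y\mid \lct_y(\phi)\leq1/u\ \text{ for all }\phi\in U\},
\]
where $\lct$ is the log canonical threshold and $\lct_y(0)=0$. The condition $\lct_y(\phi)\leq1/u$ is closed in the pair $(\phi,y)$, and the threshold does not increase on restriction to a smooth subvariety (\cite{dk}).

\subsection{The basic inequality}

\begin{propo}\label{gin}
Let $U\subset\mathsf S_k$ have dimension $R>0$ and let $1\leq d\leq j$. Suppose that $\Bad_u(U)$ meets every $I$--box, for every $I$ with $|I|=d$. Then $u\leq k$, and for some $s$ we have
\[
\sum_{\mu\in\gin U}(\mu_{s,0}-\mu_{s,1})\ \geq\ R\Bigl(u-\frac{(d-1)(k+1)}{j}\Bigr).
\]
\end{propo}

\begin{proof}
The hypothesis is invariant under translation of $U$. It also passes to limits, because boxes are compact and the condition on thresholds is closed. So it holds for the span $U_0$ of $\gin U$. Moreover $\Bad_u(U_0)$ is closed and stable under $B$.

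Fix $I$ with $|I|=d$. Consider the box whose factors are the line $z_{s,2}=\cdots=z_{s,e}=0$ for $s\in I$, and the point $(1:0:\cdots:0)$ otherwise. Choose a point $y$ of $\Bad_u(U_0)$ on it. Each component of $y$ either lies in the open orbit $z_{s,0}\neq0$, or has $s\in I$ and equals $(0:1:0:\cdots:0)$. The orbit of the latter point is dense in the hyperplane $z_{s,0}=0$. Hence
\[
\{z_{s,0}=0\ \text{ for all } s\in I\}\subset\overline{By}\subset\Bad_u(U_0).
\]
At a general point of the left side, a monomial $\mu$ has threshold $1/\max_{s\in I}\mu_{s,0}$. So $\max_{s\in I}\mu_{s,0}\geq u$ for all $\mu\in\gin U$. In particular $u\leq k$.

As $I$ was arbitrary, each $\mu\in\gin U$ has at most $d-1$ indices $s$ with $\mu_{s,0}<u$. We can therefore fix an $s$ such that
\begin{equation}\label{few}
\#\{\mu\in\gin U\mid\mu_{s,0}<u\}\leq(d-1)R/j .
\end{equation}
Divide $\gin U$ into strings, two monomials being in the same string if they differ only in the exponents $\mu_{s,0}$ and $\mu_{s,1}$. Consider a string with $N$ elements, so that $N\leq k+1$. By \eqref{borel}, $\mu_{s,1}$ takes the values $0,\ldots,N-1$ on it. Then $\mu_{s,0}$ takes the values $c,\ldots,c+N-1$ for some $c\geq0$, and the sum of $\mu_{s,0}-\mu_{s,1}$ over the string is $cN$. If $b$ is the number of its elements with $\mu_{s,0}<u$, then
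\[
b\ \geq\ \min\bigl(N,\max(u-c,0)\bigr)\ \geq\ \frac{N(u-c)}{k+1}.
\]
That is, $cN\geq uN-(k+1)b$. Now sum over the strings and use \eqref{few}.
\end{proof}

\section{Slopes and sections}

From now on $k$ and $l$ are positive integers, divisible enough for $kL$ and $lL'$ to be line bundles on $M$ and $M'$. On $\fh$ consider the line bundle
\[
\cl=q^*(kL)\otimes p^*(lL'),
\]
which has level $k+l$. The direct images $q_*\cl$ and $p_*\cl$ are vector bundles on which the centre of $G$ acts trivially, so they descend to $M_\circ$ and $M'_\circ$. Let $\cd$ and $\cd'$ be their reflexive extensions to $M$ and $M'$. By Lemma \ref{codim},
\begin{equation}\label{same}
H^0(M,\cd)=H^0(\fh,\cl)=H^0(M',\cd').
\end{equation}
The fibres of $\cd'$ over $M'_\circ$ are isomorphic to $\mathsf S_k$.

\subsection{Wronskians}
On $\fI$, the flags at the points $x_s$ filter the pull-backs of $\cd$ and $\cd'$ by subbundles, with line bundles as successive quotients. The fibres are irreducible representations, and one of the quotients is $\cl$. The other quotients differ from $\cl$ by sums of roots, so they all have level $k+l$ by (F1).

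Let $\cf$ be a subsheaf of rank $R$ of $\cd$ or $\cd'$. The induced filtration of its pull-back has $R$ non-zero graded pieces, and they embed into $R$ of these line bundles, say $\cl_1,\ldots,\cl_R$. Taking determinants, and extending across codimension two, we get a non-zero map $\det\cf\to\cl_1\otimes\cdots\otimes\cl_R$ on $\fI$. Let $\operatorname{Wr}(\cf)$ be its divisor of zeros. Then
\begin{equation}\label{wr}
\lev\cf=R(k+l)-\lev\operatorname{Wr}(\cf)\leq R(k+l).
\end{equation}

\begin{propo}\label{drop}
Let $Z\subset M$ be an irreducible subvariety of codimension $d$ which meets $M_\circ$, with $1\leq d\leq j$. Let $W\subset H^0(M,kL)$ be a non-zero subspace, all of whose elements have log canonical threshold at most $1/u$ at the generic point of $Z$. Let $\cu\subset\cd'$ be the subsheaf generated by the products $q^*w\cdot p^*w'$, for $w\in W$ and $w'\in H^0(M',lL')$. Then $u\leq k$, and every non-zero subsheaf $\cf\subset\cu$ satisfies
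\[
\frac{\lev\cf}{\rk\cf}\ \leq\ k+l-u+\frac{(d-1)(k+1)}{j}.
\]
\end{propo}

\begin{proof}
Let $\fz$ be the closure in $\fb$ of the inverse image of $Z\cap M_\circ$. Every element of $W$ has threshold at most $1/u$ at every point of $\fz$. Let $Y$ be a general fibre of $p$, and let $U\subset\mathsf S_k$ be the restriction of $q^*W$ to $Y$; it is non-zero. Since $q$ is smooth, $\Bad_u(U)$ contains $Y\cap q^{-1}(\fz)$. By Lemma \ref{meets}, Proposition \ref{gin} applies to $U$ and to all its non-zero subspaces. This gives $u\leq k$.

The sections $p^*w'$ are constant along $Y$. So the fibre of $\cf$ at the corresponding point of $M'$ is a subspace $U_1\subset U$ of dimension $R=\rk\cf$. A point of $\fI$ over $Y$ gives a flag in each factor $\bp^e$. Choose coordinates in which this flag consists of the linear spaces $z_{s,i}=\cdots=z_{s,e}=0$. The filtration of $\mathsf S_k$ by the monomial order is preserved by the stabilizer of the flags, so it defines a filtration of the pull-back of $\cd'$. We use this filtration to form $\operatorname{Wr}(\cf)$. Its quotients $\cl_\mu$ are indexed by the monomials, and those which occur for $\cf$ are the ones with $\mu\in\gin U_1$.

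Along a line of type $(s,0)$, the point of the $s$--th flag moves on the line of that flag, and everything else is fixed. The coordinate $z_{s,1}$, which vanishes at the moving point, contributes $\co(-1)$. The coordinate $z_{s,0}$ contributes $\co(1)$, and the others contribute $\co$. Hence
\[
\deg_{s,0}\cl_\mu=\mu_{s,0}-\mu_{s,1}.
\]
These lines are contracted in $\fb'$, so $\deg_{s,0}\det\cf=0$. By \eqref{eff}, for every $s$,
\[
\lev\operatorname{Wr}(\cf)\ \geq\ \deg_{s,0}\operatorname{Wr}(\cf)=\sum_{\mu\in\gin U_1}(\mu_{s,0}-\mu_{s,1}).
\]
We conclude by Proposition \ref{gin} and \eqref{wr}.
\end{proof}

\subsection{Counting sections}
Let $N$ be a normal projective variety of dimension $b$, with a very ample divisor $H$. Let $\cf$ be a torsion-free sheaf of rank $\rho$ on $N$ with $\mu_{\max}(\cf)\leq\kappa H^b$, where $\kappa\geq0$. Langer's estimate \cite[Theorem 3.3]{la} gives
\[
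h^0(N,\cf)\leq\rho\,H^b\binom{\kappa+\log(\rho+1)+b}{b}.
\]
It matters for us that the error term is logarithmic in the rank. Put
\[
\nu=L^n/n!,\qquad \nu'=(L')^{n'}/n'! .
\]
Slopes on $M$ and $M'$ are measured by the level, so we obtain the following.

\begin{lemma}\label{count}
Fix $c>0$. Let $\cf_k$ be torsion-free sheaves on $M$ whose ranks are bounded by a polynomial in $k$. Suppose that $\lev\cf\leq ck\rk\cf$ for all subsheaves $\cf\subset\cf_k$. Then, as $k\to\infty$,
\[
h^0(M,\cf_k)\leq(1+o(1))\,\rk\cf_k\cdot\nu\,(ck)^n .
\]
The same holds on $M'$, with $\nu'$ and $n'$ in place of $\nu$ and $n$.
\end{lemma}

For the rest of this section assume the hypotheses of Lemma \ref{birational}. Define $\alpha,\beta>0$ by
\[
\rk\cd'\sim\alpha k^{m'},\qquad \rk\cd\sim\beta l^{m}.
\]
They are the leading coefficients of the Hilbert polynomials of $L$ on a fibre of $p$ and of $L'$ on a fibre of $q$.

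\begin{lemma}\label{multiply}
For a subspace $W\subset H^0(M,kL)$, the products $q^*W\cdot p^*H^0(M',lL')$ span a subspace of $H^0(\fh,\cl)$ of dimension at least $(1+o(1))\,\beta l^m\dim W$, as $l\to\infty$. Similarly, as $k\to\infty$,
\[
h^0(\fh,\cl)\geq(1+o(1))\,\alpha k^{m'}h^0(M',lL').
\]
\end{lemma}

\begin{proof}
A general fibre of $q$ maps birationally onto its image in $M'$, and $L'$ is ample. By Serre vanishing, there are $(1+o(1))\beta l^m$ sections $w'_i$ of $lL'$ which are linearly independent on this fibre. They are then independent on all fibres over a dense open subset of $\fb$. A relation $\sum q^*w_i\cdot p^*w'_i=0$ with $w_i\in W$ forces all the $w_i$ to vanish on that subset. This proves the first assertion. For the second, exchange the roles of $p$ and $q$.
\end{proof}

The volumes of the two moduli spaces can now be compared without computing either of them.

\begin{lemma}\label{compare}
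For every rational $y>0$ we have $\alpha\nu'\leq\beta\nu\,y^{-m'}(1+y)^n$.
\end{lemma}

\begin{proof}
Take $k=yl$ and let $l\to\infty$. Lemma \ref{multiply} bounds $h^0(\fh,\cl)$ from below. By \eqref{same} and \eqref{wr}, Lemma \ref{count} applied to $\cd$ bounds it from above. Together they give
\[
\alpha k^{m'}\,\nu'\,l^{n'}\leq(1+o(1))\,\beta l^m\,\nu\,(k+l)^n .
\]
The powers of $l$ cancel, by \eqref{dims}.
\end{proof}

\section{The volume estimate and the main theorem}

\subsection{Linear systems singular along a subvariety}

\begin{theorem}\label{volume}
Let $Z\subset M$ be an irreducible subvariety of codimension $d\geq1$. Let $t\in(0,1]$ be rational, put $j=\lceil 2d/t\rceil$, and suppose that $2jf<g-1$. Let $W_k\subset H^0(M,kL)$ be subspaces whose elements have log canonical threshold at most $1/(tk)$ at the generic point of $Z$. Then
\[
\limsup_{k\to\infty}\frac{\dim W_k}{h^0(M,kL)}\ \leq\ \Bigl(\frac8t\Bigr)^{j\dim G}\exp(-nt/4).
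\]
\end{theorem}

\begin{proof}
Call the left side $\varphi$. As $d<g-1$, the subvariety $Z$ meets $M_\circ$. Choose $j$ general points of $X$, and put $y=t/8$ and $l=yk$. We may restrict to values of $k$ for which $l$ is divisible enough. Indeed, multiplication by one of finitely many fixed sections raises $k$ to such a value and preserves dimensions; it changes the bound $tk$ below only by $O(1)$, which does not affect the limit.

Let $\cu_k\subset\cd'$ be the sheaf of Proposition \ref{drop}, with $u=tk$. For $k\geq d$ we have
\[
\frac{(d-1)(k+1)}{j}\leq\frac{dk}{j}\leq\frac{tk}{2}.
\]
So all subsheaves $\cf\subset\cu_k$ satisfy $\lev\cf\leq(1+y-t/2)k\rk\cf$. The products in Lemma \ref{multiply} are sections of $\cu_k$. Hence, by Lemma \ref{count},
\[
\beta l^m\dim W_k\leq(1+o(1))\,\alpha k^{m'}\nu'\bigl((1+y-t/2)k\bigr)^{n'}.
\]
Divide by $\beta l^m\nu k^n$ and use \eqref{dims} and Lemma \ref{compare}. We get
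\[
\varphi\leq y^{-m-m'}(1+y)^n(1+y-t/2)^{n'} .
\]
Here $1+y-t/2=1-3t/8<1$ and $n'\geq n$. Also $(1+t/8)(1-3t/8)\leq1-t/4$, and $m+m'\leq j\dim G$ by \eqref{ef}. The theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $Z$ be the centre of $F$, and write $A=A(F)$. Since $x\leq1/h$ and $\log(8/x)>2$, the hypothesis \eqref{hyp} gives
\begin{equation}\label{small}
\frac{3d}{x}\leq\frac{x(g-1)}{8\log(8/x)}<\frac{g-1}{16h}.
\end{equation}
In particular $Z$ meets $M_\circ$. For $t>0$ put
\[
W_k(t)=\{w\in H^0(M,kL)\mid\operatorname{ord}_Fw\geq tkA\},\qquad
\varphi(t)=\limsup_{k\to\infty}\frac{\dim W_k(t)}{h^0(M,kL)} .
\]
The function $\varphi$ is non-increasing and at most $1$. By \eqref{basic},
\[
S(F)=2hA\int_0^\infty\varphi(t)\,dt .
\]
Every element of $W_k(t)$ has threshold at most $1/(tk)$ at the generic point of $Z$. The first assertion of Proposition \ref{drop}, with $j=d$, shows that $\varphi(t)=0$ for $t>1$.

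Let $t\in[x,1]$ be rational. Then $j=\lceil2d/t\rceil\leq3d/x$, so $2jf<g-1$ by \eqref{ef} and \eqref{small}. Moreover,
\[
j\dim G\cdot\log(8/t)\leq\dim G\cdot\frac{3d}{x}\log(8/x)\leq\frac{nx}{8}\leq\frac{nt}{8}.
\]
Theorem \ref{volume} therefore gives $\varphi(t)\leq\exp(-nt/8)$. It follows that
\[
\int_0^\infty\varphi(t)\,dt\leq x+\frac8n\leq2x,
\]
where the last inequality holds because $nx\geq(g-1)x^2\geq24$. This proves (1).

For (2) take $x=1/(5h)$. Then \eqref{hyp} reads $600h^2d\log(40h)\leq g-1$, and under this condition $S(F)\leq\frac45A(F)$. \qed

\subsection{Proof of Theorem \ref{slope}}
Here $M$ is smooth. Let $Z$ be smooth of codimension $d$, and let $\sigma$ be its blow-up, with exceptional divisor $F$. Then $A(F)=d$. Let $\varepsilon$ be the Seshadri constant of $Z$, that is, the largest $t$ for which $-\sigma^*K_M-tF$ is nef. Put $v(t)=\vol(-\sigma^*K_M-tF)$.

For $0\leq t\leq\varepsilon$, let $a_0(t)$ and $a_1(t)$ be the two leading coefficients of the Hilbert polynomial of $-\sigma^*K_M-tF$. Slope stability along $Z$ in the sense of \cite{rt} holds if
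\[
\frac{\int_0^c(a_1+\frac12a_0')\,dt}{\int_0^ca_0\,dt}<\frac n2\qquad\text{for all }c\in(0,\varepsilon].
\]
We have $a_0=v/n!$, and Riemann--Roch gives $a_1+\frac12a_0'=\frac n2a_0+\frac12(d-t)a_0'$. So we must show that
\[
J(c):=\int_0^c(d-t)\,(-v'(t))\,dt>0\qquad(0<c\leq\varepsilon).
\]
This is clear if $c\leq d$, since $v$ is strictly decreasing on $(0,\varepsilon)$.

Next we bound $\varepsilon$. By Lemma \ref{codim}, a general line of type $(s,0)$ maps into $M$, and its anticanonical degree is $2r$. These curves and their limit cycles cover $M$. As $M$ has Picard number one, any two points are joined by a chain of such cycles \cite[IV.4.14]{ko}. Some component of a chain from a point of $Z$ to a point outside $Z$ meets $Z$ without lying in it. Hence $\varepsilon\leq2r$.

It remains to treat $d<c\leq\varepsilon$. Then $d<2r$, so $S(F)<d$ by Theorem \ref{main}(2) and the assumption on $g$. The integrand of $J$ is non-positive for $t\geq d$. Integrating by parts, we obtain
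\[
J(c)\geq\int_0^\infty(d-t)\,(-v'(t))\,dt=v(0)\,\bigl(d-S(F)\bigr)>0 .
\]
This completes the proof. \qed

\end{document}
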